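\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\dn}{\partial_\nu}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Exact backprojection in inhomogeneous media]{Exact universal backprojection in acoustically inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In thermo- and photoacoustic tomography one recovers the initial pressure of a wave from its trace on the boundary of a domain $\Omega\subset\R^n$. If the speed of sound $c$ is constant and $\Omega$ is smooth and convex, the universal backprojection formula is known to be exact precisely for ellipsoids. The same formula can be written for a variable speed, using the Green's function of the medium.

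We find all pairs $(\Omega,c)$, with $c=1$ outside $\Omega$, for which this formula is exact for a band-limited pulse. The domain must be an ellipsoid, and $c^{-2}=1+F(\sigma)|\nabla\sigma|^2$, where $\sigma$ is the parameter of the confocal ellipsoids and $F$ is an arbitrary function of one variable. Every such pair gives an exact inversion formula, even if the speed is discontinuous or trapping. The result holds in all dimensions $n\ge2$, for Lipschitz domains and measurable speeds. For a spherical array in a homogeneous coupling medium we also prove that the formula is exact for an instantaneous pulse if and only if the speed is radial.
\end{abstract}
\maketitle

\emph{Keywords:} Universal backprojection formula, thermoacoustic tomography, variable speed of sound, confocal ellipsoids

\section{Introduction}

\subsection{Formulation of the problem and the main result}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary $\Gamma$ and exterior unit normal $\nu$. Throughout the paper the speed of sound $c(x)$ is a measurable function which lies between two positive constants and equals $1$ outside $\Omega$. The pressure wave in thermo- and photoacoustic tomography (TAT/PAT) solves
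\begin{equation}\label{E:wave}
u_{tt}=c^2(x)\Delta u\quad\text{in }\R^n\times(0,\infty),\qquad u(x,0)=f(x),\quad u_t(x,0)=0 .
\end{equation}
The function $f$ is supported in $\Omega$ and has to be found from the data $g=u|_{\Gamma\times(0,\infty)}$; see \cite{KuKu}. We extend $g$ by zero to $t<0$.

Let $G(t,x,y)$ be the retarded Green's function of $c^{-2}\partial_t^2-\Delta$ in the whole space. The \emph{universal backprojection} of the data is
\begin{equation}\label{E:UBP}
[\mathcal Ng](x)=-2\int\limits_\Gamma\int\limits_{\R}\partial_{\nu(y)}G(t,x,y)\,g(y,t)\,dt\,dS(y),\qquad x\in\Omega .
\end{equation}
In other words, the time-reversed signals are emitted once by dipoles placed on $\Gamma$. For $n=3$ and $c\equiv1$ this is the formula of Xu and Wang \cite{XW},
\[
[\mathcal Ng](x)=\frac1{2\pi}\,\mathrm{div}\int\limits_\Gamma\nu(y)\frac{g(y,|x-y|)}{|x-y|}\,dS(y).
\]

For $c\equiv1$ the equality $\mathcal Ng=f$ holds in any dimension when $\Gamma$ is a sphere \cite{XW,Kun} or an ellipsoid \cite{Nat,Halt}. Agranovsky and Kunyansky \cite{AK} proved that it fails for every other smooth convex domain. These results concern homogeneous media, whereas the speed of sound in tissue varies. We therefore ask: \textit{for which pairs $(\Omega,c)$ is the universal backprojection formula exact?} The answer turns out to include an infinite-dimensional family of inhomogeneous media in each ellipsoid.

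To describe this family, write an ellipsoid in its principal axes as $E_{\sigma_0}$, where
\begin{equation}\label{E:confocal}
E_\sigma=\Big\{x:\ \sum_{i=1}^n\frac{x_i^2}{a_i+\sigma}<1\Big\},\qquad \sigma>0,\qquad a_1\ge\dots\ge a_n=0 .
\end{equation}
Every point $x$ outside a compact set of measure zero lies on exactly one of the confocal surfaces $\partial E_\sigma$. We denote its parameter by $\sigma(x)$. For a ball, $\sigma=|x|^2$.

We also have to say what exactness means. Real signals have limited bandwidth. We call a \emph{pulse} any real even function $\zeta\not\equiv0$ whose Fourier transform $\widehat\zeta(\lambda)=\int\zeta(t)e^{i\lambda t}dt$ belongs to $C_0^\infty(\R\setminus\{0\})$. The corresponding data are $\zeta*g$, the convolution being in time. They carry the part
\[
f_\zeta=\widehat\zeta(\sqrt L)f,\qquad L=-c^2\Delta,
\]
of the initial pressure. Here $L$ is self-adjoint in $L^2(\R^n,c^{-2}dx)$. We say that formula (\ref{E:UBP}) is \emph{exact for the pulse} $\zeta$ if
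\[
\mathcal N(\zeta*g)=f_\zeta\ \text{ in }\Omega\quad\text{for all }f\in C_0^\infty(\Omega).
\]

\begin{theorem}\label{T:Main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Formula (\ref{E:UBP}) is exact for one pulse.
\item[(ii)] Formula (\ref{E:UBP}) is exact for every pulse.
\item[(iii)] The domain $\Omega$ is an ellipsoid and, for some function $F$ of one variable,
\begin{equation}\label{E:speed}
\frac1{c^2(x)}=1+F(\sigma(x))\,|\nabla\sigma(x)|^2\qquad\text{for almost all }x\in\Omega .
\end{equation}
\end{enumerate}
\end{theorem}

For a ball, condition (\ref{E:speed}) says that $c$ is radial. No smoothness, smallness or non-trapping condition is imposed on $c$.

Take pulses $\zeta_k$ with $0\le\widehat\zeta_k\le1$ and $\widehat\zeta_k(\lambda)\to1$ for all $\lambda>0$. Then $f_{\zeta_k}\to f$ in $L^2$. Thus, under condition (iii), the ordinary data $g$ are inverted by
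\begin{equation}\label{E:limit}
f=\lim_{k\to\infty}\mathcal N(\zeta_k*g)\quad\text{in }\Omega .
\end{equation}
We call (\ref{E:UBP}) \emph{exact for the instantaneous pulse} if, for some such sequence $\zeta_k$, equality (\ref{E:limit}) holds in the sense of distributions for all $f\in C_0^\infty(\Omega)$. For $c\equiv1$ this is the usual equality $\mathcal Ng=f$. This property is formally weaker than (ii). We prove that it is equivalent to (ii) in two basic situations.

\begin{theorem}\label{T:delta}
Suppose that either
\begin{enumerate}
\item[(a)] $c\equiv1$, or
\item[(b)] $\Omega$ is a ball and $c=1$ in a neighborhood of $\Gamma$.
\end{enumerate}
Then formula (\ref{E:UBP}) is exact for the instantaneous pulse if and only if condition {\rm(iii)} holds. In case {\rm(b)} this means that $c$ is radial.
\end{theorem}

Case (a) shows that Theorem \ref{T:Main} contains the theorem of \cite{AK}. Case (b) is the usual experimental setting of a spherical array immersed in water.

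\subsection{Earlier results and the method}

For a variable speed, $f$ can be recovered by eigenfunction expansions \cite{AgKu}, or by time reversal and the associated Neumann series \cite{SU}. These methods require solving boundary value problems in $\Omega$. For radial speeds a singular value decomposition is given in \cite{MHM}. Retransmission of the data with the Green's function of an inhomogeneous medium was discussed as an approximation in \cite{XW04}. We are not aware of a nonconstant speed for which (\ref{E:UBP}) was known to be exact.

Kunyansky \cite{Kun} derived the formula for a homogeneous ball from a symmetry identity which holds at each frequency. We show that an identity of this type is equivalent to exactness for any $\Omega$ and $c$. In the media (\ref{E:speed}) we verify it by separating the variable $\sigma$.

For the converse we let the frequency tend to zero. The leading term of the identity forces the Newtonian potential of $\Omega$ to be quadratic inside $\Omega$. This is the classical characteristic property of ellipsoids \cite{Dive,DF}. The next term makes $c^{-2}-1$ orthogonal to products of ellipsoidal harmonics of different degrees, and we solve this moment problem. For the ball, related conditions appear in the work of Speciel \cite{Sp1,Sp2}. It is proved there that a potential is radial if its Dirichlet-to-Neumann map commutes with the Laplacian of the sphere.

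Section \ref{S:prelim} contains the expression for the error and the lemmas on ellipsoids. Theorems \ref{T:Main} and \ref{T:delta} are proved in Sections \ref{S:main} and \ref{S:delta}. Section \ref{S:remarks} lists some consequences and the question that remains open.

\section{Preliminaries}\label{S:prelim}

\subsection{Outgoing solutions}

Put $V=c^{-2}-1$. The functions $f,\varphi,m$ below are real and are extended by zero outside $\Omega$. Fix a ball $B\supset\overline\Omega$. For $\lambda>0$ let $G^0_\lambda$ be the convolution with
\[
\frac i4\Big(\frac{\lambda}{2\pi|x|}\Big)^{n/2-1}H^{(1)}_{n/2-1}(\lambda|x|).
\]

We use the following standard facts \cite{CK,DZ}. For $m\in L^2(\Omega)$ the equation $-\Delta U-\lambda^2c^{-2}U=m$ has a unique outgoing solution $U=G_\lambda m\in H^2_{loc}(\R^n)$, and
\begin{equation}\label{E:LS}
G_\lambda=G^0_\lambda(I-\lambda^2VG^0_\lambda)^{-1}.
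\end{equation}
The operator $G_\lambda:L^2(\Omega)\to H^2(B)$ is real-analytic in $\lambda>0$. It satisfies the reciprocity relation $\int\widetilde m\,G_\lambda m=\int m\,G_\lambda\widetilde m$. Finally, $G_\lambda(c^{-2}f)=(L-\lambda^2-i0)^{-1}f$.

Let $\Phi$ be the fundamental solution, $-\Delta\Phi=\delta$, which vanishes at infinity if $n\ge3$. If $n=2$ we take $\Phi=-\frac1{2\pi}\log(|x|/d)$ with $d>\operatorname{diam}\Omega$. The single layer potential
\[
[\mathcal S\eta](x)=\int_\Gamma\Phi(x-y)\eta(y)\,dS(y)
\]
of a bounded density $\eta$ is continuous in $\R^n$. By positivity of energy \cite{Land}, it vanishes on $\Gamma$ only if $\eta=0$.

Write $G^0_\lambda=R_\lambda+iJ_\lambda$ with real kernels. The kernel of $J_\lambda$ is a positive multiple of $\lambda^{n-2}\int_{\Sn}e^{i\lambda x\cdot\theta}d\theta$. The expansion of the Hankel function gives, as $\lambda\to0$,
\begin{equation}\label{E:low}
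R_\lambda m=\Phi*m+\tau(\lambda)\int m+O(\lambda\|m\|),\qquad J_\lambda m=O(\|m\|)\quad\text{in }H^2(B).
\end{equation}
Here $\tau=0$ for $n\ge3$, and $\tau=O(|\log\lambda|)$ for $n=2$.

\subsection{The error operator}

Since $u(t)=\cos(t\sqrt L)f$, the Fourier transform in time of $\zeta*g$ at $\lambda>0$ is the trace of $-i\lambda\widehat\zeta(\lambda)G_\lambda(c^{-2}f)$. By Plancherel's theorem, formula (\ref{E:UBP}) becomes
\begin{equation}\label{E:freq}
\int_\Omega\varphi\,\mathcal N(\zeta*g)\,dx=-\frac2\pi\int_0^\infty\lambda\widehat\zeta(\lambda)\,\IM\int_\Gamma G_\lambda(c^{-2}f)\;\overline{\dn G_\lambda\varphi}\;dS\,d\lambda .
\end{equation}
We take this as the precise meaning of (\ref{E:UBP}). The right hand side is continuous in $f,\varphi\in L^2(\Omega)$. Define the bilinear form
\begin{equation}\label{E:A}
A_\lambda(m,\widetilde m)=\IM\int_\Gamma\dn\big(G_\lambda m\cdot\overline{G_\lambda\widetilde m}\big)\,dS .
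\end{equation}

\begin{lemma}\label{L:error}
For every pulse $\zeta$,
\begin{equation}\label{E:error}
\int_\Omega\varphi\,\big(f_\zeta-\mathcal N(\zeta*g)\big)\,dx=\frac1\pi\int_0^\infty\lambda\widehat\zeta(\lambda)A_\lambda(c^{-2}f,\varphi)\,d\lambda .
\end{equation}
Each of the statements {\rm(i)} and {\rm(ii)} of Theorem \ref{T:Main} is equivalent to
\begin{equation}\label{E:A=0}
A_\lambda=0\quad\text{for all }\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=G_\lambda(c^{-2}f)$ and $\widetilde U=G_\lambda\varphi$. Green's formula and reciprocity give
\[
\int_\Gamma\big(U\,\overline{\dn\widetilde U}-\overline{\widetilde U}\,\dn U\big)\,dS=-2i\,\IM\int\varphi\,U\,dx .
\]
Hence $\IM\int_\Gamma U\,\overline{\dn\widetilde U}=\frac12A_\lambda(c^{-2}f,\varphi)-\IM\int\varphi U$. By Stone's formula,
\[
\int\varphi f_\zeta\,dx=\frac2\pi\int_0^\infty\lambda\widehat\zeta(\lambda)\,\IM\int\varphi\,U\,dx\,d\lambda .
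\]
Together with (\ref{E:freq}) this proves (\ref{E:error}). In particular, (\ref{E:A=0}) implies (ii), and (ii) implies (i).

Assume (i). By continuity the right hand side of (\ref{E:error}) vanishes for all $f,\varphi\in L^2(\Omega)$. Let $f\in C_0^\infty(\Omega)$. By finite speed of propagation, $u(s)$ is supported in a compact subset of $\Omega$ for $0\le s\le t$, if $t$ is small. The function
\[
z=\int_0^t\frac{\sin\lambda(t-s)}{\lambda}\,u(s)\,ds\in H^2(\R^n)
\]
is then compactly supported in $\Omega$, and $u(t)-f\cos\lambda t=-(L-\lambda^2)z$. By uniqueness of outgoing solutions, $G_\lambda\big(c^{-2}(L-\lambda^2)z\big)=z$. This function vanishes near $\Gamma$, so
\begin{equation}\label{E:shift}
A_\lambda(c^{-2}u(t),\varphi)=\cos(\lambda t)\,A_\lambda(c^{-2}f,\varphi).
\end{equation}
Apply (i) to $u(t)$ in place of $f$. We find that the cosine transform of $\lambda\widehat\zeta(\lambda)A_\lambda(c^{-2}f,\varphi)$ vanishes for small $t$. This transform is entire, so it is identically zero. Thus $A_\lambda=0$ on the open set where $\widehat\zeta\ne0$, and (\ref{E:A=0}) follows by analyticity in $\lambda$.
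\end{proof}

\subsection{Confocal coordinates}

For the family (\ref{E:confocal}) we use the coordinates
\[
x_i=\sqrt{a_i+\sigma}\;\omega_i,\qquad\sigma>0,\quad\omega\in\Sn .
\]
They require no distinction between equal and unequal axes. Put $L_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i}$ and
\[
D(\sigma)=\prod_i(a_i+\sigma)^{1/2},\quad w_\sigma(\omega)=\sum_i\frac{\omega_i^2}{a_i+\sigma},\quad\mathcal A_\sigma=\sum_{i<j}\frac{L_{ij}^2}{(a_i+\sigma)(a_j+\sigma)} .
\]
The vector $\partial x/\partial\sigma$ is normal to $\partial E_\sigma$ and has length $\frac12\sqrt{w_\sigma}$. The area element of $\partial E_\sigma$ is $D\sqrt{w_\sigma}\,d\omega$. Therefore
\begin{equation}\label{E:metric}
|\nabla\sigma|^2=\frac4{w_\sigma},\qquad dx=\tfrac12Dw_\sigma\,d\sigma\,d\omega,\qquad\dn v\,dS=2D\,\partial_\sigma v\,d\omega\ \text{ on }\partial E_\sigma .
\end{equation}
The squared tangential gradient of $v$ is
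\[
\sum_{i<j}(\nu_i\partial_jv-\nu_j\partial_iv)^2=\frac1{w_\sigma}\sum_{i<j}\frac{(L_{ij}v)^2}{(a_i+\sigma)(a_j+\sigma)} .
\]
Writing the Dirichlet integral in these coordinates, we obtain
\begin{equation}\label{E:Laplace}
w_\sigma\Delta=\frac4D\,\partial_\sigma D\,\partial_\sigma+\mathcal A_\sigma .
\end{equation}

Let $\mathcal Y_k$ be the space of spherical harmonics of degree $k$ in $\omega$, and let $\Pi_k$ be the orthogonal projection onto it. The operator $\mathcal A_\sigma$ is elliptic, self-adjoint and nonpositive on $\Sn$, and it commutes with $\Pi_k$.

The next lemma is the known integrability of the quantum Neumann system; see, e.g., \cite{KKM}. We include the short verification.

\begin{lemma}\label{L:commute}
For fixed $\lambda$, the operators $\mathcal M_\sigma=\mathcal A_\sigma+\lambda^2w_\sigma$, $\sigma>0$, commute with each other.
\end{lemma}

\begin{proof}
Put $p_i=(a_i+\sigma)^{-1}$ and $q_i=(a_i+\sigma')^{-1}$. Two terms of $\mathcal A_\sigma$ and $\mathcal A_{\sigma'}$ can fail to commute only if they involve exactly three indices $i,j,k$. The terms of $\mathcal A_\sigma$ with these indices add up to $p_ip_jp_k(T+\sigma C)$, where
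\[
T=a_iL_{jk}^2+a_jL_{ik}^2+a_kL_{ij}^2,\qquad C=L_{jk}^2+L_{ik}^2+L_{ij}^2 .
\]
The Casimir operator $C$ commutes with $T$. Hence $[\mathcal A_\sigma,\mathcal A_{\sigma'}]=0$.

Next, $L_{ij}$ commutes with $\omega_i^2+\omega_j^2$ and with the remaining $\omega_k^2$. So
\[
[\mathcal A_\sigma,w_{\sigma'}]-[\mathcal A_{\sigma'},w_\sigma]=\sum_{i<j}\big(p_ip_j(q_i-q_j)-q_iq_j(p_i-p_j)\big)[L_{ij}^2,\omega_i^2].
\]
This is zero, because $p_i-p_j=(a_j-a_i)p_ip_j$ and $q_i-q_j=(a_j-a_i)q_iq_j$.
\end{proof}

The Dirichlet problem in $E_{\sigma_0}$ with polynomial data of degree $k$ has a polynomial solution of degree at most $k$; see \cite{KL}. Let $\mathcal E_k$ be the space of harmonic polynomials whose trace on $\partial E_{\sigma_0}$, as a function of $\omega$, belongs to $\mathcal Y_k$. Then the harmonic polynomials of degree at most $l$ form the direct sum $\mathcal E_0\oplus\dots\oplus\mathcal E_l$. Consequently, every homogeneous harmonic polynomial of degree $k$ is the leading part of an element of $\mathcal E_k$.

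\begin{lemma}\label{L:Ek}
If $Q\in\mathcal E_k$, then $Q(\sigma,\cdot)\in\mathcal Y_k$ for every $\sigma>0$.
\end{lemma}

\begin{proof}
Let $i\ne k$ and $e(\sigma)=\Pi_iQ(\sigma,\cdot)$. By (\ref{E:Laplace}),
\[
\big(D\,(\|e\|^2)'\big)'=2D\|e'\|^2-\tfrac12D\langle\mathcal A_\sigma e,e\rangle\ge0,
\]
with the norm and inner product of $L^2(\Sn)$. The product $\langle\Pi_i\omega^\gamma,\omega^{\gamma'}\rangle$ vanishes unless all entries of the multi-index $\gamma+\gamma'$ are even. Therefore $\|e\|^2$ is a polynomial in $\sigma$. Since $D(0)=0$, it is nondecreasing for $\sigma>0$. It vanishes at $\sigma_0$, hence on $(0,\sigma_0)$, and hence identically.
\end{proof}

\subsection{Two rigidity lemmas}

The first lemma will determine the domain. It is close to the converse of Newton's theorem \cite{Dive,DF}. Our hypothesis is slightly stronger and allows a direct proof.

\begin{lemma}\label{L:shape}
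Suppose that for every homogeneous harmonic polynomial $P$ of degree $1$ or $2$, the function $\mathcal S(\dn P)$ coincides in $\Omega$ with a polynomial of degree at most $\deg P$. Then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $N=\Phi*\chi_\Omega$. For an affine vector field $X$ we have $X\cdot\nu\,dS=-X\cdot\nabla\chi_\Omega$ as distributions. In particular $\mathcal S\nu_i=-\partial_iN$, so $N$ is a quadratic polynomial in $\Omega$.

For an infinitesimal rotation $X$ we have $\mathcal S(X\cdot\nu)=-X\cdot\nabla N$. Also $\mathcal S(x\cdot\nu)=2N-x\cdot\nabla N+\mathrm{const}$. A linear field with symmetric traceless matrix is the gradient of a harmonic quadratic form, so the hypothesis applies to it. Thus the map $X\mapsto\mathcal S(X\cdot\nu)|_\Omega$ sends all affine fields to harmonic polynomials of degree at most $2$.

These two spaces have dimensions $n^2+n$ and $n(n+1)/2+n$. The kernel therefore has dimension at least $n(n-1)/2$. For $X$ in the kernel, $X\cdot\nu=0$, so the flow of $X$ preserves $\Omega$.

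Make an affine change of variables after which $\Omega$ has barycenter $0$ and scalar matrix of inertia. All affine maps preserving $\Omega$ are now orthogonal. By the dimension count, $\Omega$ is invariant under $SO(n)$. So the original domain is an ellipsoid or a shell between two homothetic ellipsoids.

The potential of an ellipsoid is quadratic inside it. In the case of a shell, the potential of the inner ellipsoid would therefore be a polynomial in the shell, and hence in its whole exterior. This contradicts its behavior at infinity.
\end{proof}

The second lemma will determine the speed.

\begin{lemma}\label{L:moments}
Let $\Omega=E_{\sigma_0}$ and $V\in L^\infty(\Omega)$. Suppose that
\begin{equation}\label{E:moments}
\int_\Omega V\,Q\,\widetilde Q\,dx=0\qquad\text{for all }Q\in\mathcal E_l,\ \widetilde Q\in\mathcal E_k,\ k>l .
\end{equation}
Then $V=F(\sigma)|\nabla\sigma|^2$ almost everywhere, for some function $F$.
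\end{lemma}

\begin{proof}
For a function $p$ on $\overline\Omega$ let $\langle p\rangle(\sigma)$ be the mean value of $p(\sigma,\omega)$ over $\omega$. If $p$ is a polynomial in $x$, then $\langle p\rangle$ is a polynomial in $\sigma$. Let $\mathcal Z$ be the span of the products $Q\widetilde Q$ in (\ref{E:moments}). By Lemma \ref{L:Ek}, $\langle p\rangle=0$ for $p\in\mathcal Z$. We first prove the converse.

Let $\mathcal H_k$ be the space of homogeneous harmonic polynomials of degree $k$. The homogeneous polynomials of degree $k+l$ split into the pairwise inequivalent irreducible $O(n)$-modules $|x|^{k+l-j}\mathcal H_j$. For $k>l$ the span of $\mathcal H_k\cdot\mathcal H_l$ is $O(n)$-invariant. It is not orthogonal on $\Sn$ to $\mathcal H_{k-l}$, as the product
\[
(x_1+ix_2)^k\,(x_1-ix_2)^l\,(x_1-ix_2)^{k-l}=(x_1^2+x_2^2)^k
\]
shows. Hence it contains $|x|^{2l}\mathcal H_{k-l}$. So every element of $|x|^{2l}\mathcal H_j$ with $j\ge1$ is the leading part of an element of $\mathcal Z$.

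By induction on the degree, every polynomial is the sum of an element of $\mathcal Z$ and a polynomial in $|x|^2$. Since $\langle|x|^{2k}\rangle$ has degree exactly $k$, we conclude that
\[
\mathcal Z=\{p:\ \langle p\rangle=0\}.
\]

Now let $p$ be any polynomial, and write $h(r)=\langle p\rangle(r^2)=\sum h_kr^{2k}$. Since $a_n=0$,
\[
\langle x_n^{2k}\rangle=\kappa_k\sigma^k,\qquad\frac1{\kappa_k}=\frac{\sqrt\pi\,\Gamma(k+n/2)}{\Gamma(n/2)\,\Gamma(k+1/2)} .
\]
Put $\widetilde h(r)=\sum h_kr^{2k}/\kappa_k$. Then $p-\widetilde h(x_n)\in\mathcal Z$, so $\int Vp=\int V\widetilde h(x_n)$.

For odd $n$, the factor $1/\kappa_k$ is a polynomial in $k$ of degree $(n-1)/2$. For even $n$, it is a polynomial of degree $n/2$ multiplied by $\int_0^1s^{k+n/2-1}(1-s)^{-1/2}ds$. Multiplication of $h_k$ by $k$ corresponds to the operator $\frac12r\partial_r$, and multiplication by $s^k$ to the substitution $r\mapsto\sqrt s\,r$. Thus $|\widetilde h|\le C\|h\|_{C^n[0,\sqrt{\sigma_0}]}$ on $[-\sqrt{\sigma_0},\sqrt{\sigma_0}]$, which is the range of $x_n$ on $\overline\Omega$. We obtain
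\[
\Big|\int_\Omega Vp\,dx\Big|\le C\,\big\|\langle p\rangle(r^2)\big\|_{C^n[0,\sqrt{\sigma_0}]} .
\]

The functions $\sqrt{a_i+r^2}$ are smooth on $[0,\sqrt{\sigma_0}]$. Hence both sides of this inequality are continuous in $p\in C^n(\overline\Omega)$, and it extends to all smooth $p$. Take $p=\psi(\sigma)Y(\omega)$, where $\psi\in C_0^\infty(0,\sigma_0)$ and $Y\in\mathcal Y_k$ with $k\ge1$. The right hand side vanishes. By (\ref{E:metric}), $Vw_\sigma$ is then independent of $\omega$ for almost all $\sigma$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:main}

By Lemma \ref{L:error}, we have to show that (iii) is equivalent to (\ref{E:A=0}).

\subsection{Condition (iii) is sufficient}\label{S:suff}

Let $\Omega=E_{\sigma_0}$ and $Vw_\sigma=4F(\sigma)$, with $F=0$ for $\sigma>\sigma_0$. Note that $F$ is locally bounded on $(0,\infty)$. Fix $\lambda>0$.

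The eigenspaces of $\mathcal M_{\sigma_0}$ are finite-dimensional. By Lemma \ref{L:commute} they are invariant under all $\mathcal M_\sigma$, and they are also invariant under $\omega\mapsto-\omega$. So $L^2(\Sn)$ has an orthonormal basis of real smooth functions $Y_\alpha$, each even or odd, such that
\[
\mathcal M_\sigma Y_\alpha=\Lambda_\alpha(\sigma)Y_\alpha,\qquad\Lambda_\alpha(\sigma)=\lambda^2\sigma^{-1}+O(\sigma^{-2})\quad(\sigma\to\infty).
\]
By (\ref{E:Laplace}), the $Y_\alpha$-coefficient of a solution of $\Delta v+\lambda^2v=0$ satisfies the real equation
\begin{equation}\label{E:ODE}
\frac4D(Dy')'+\Lambda_\alpha y=0 .
\end{equation}
With $r=\sqrt\sigma$ and $y=(r/D)^{1/2}z$, it becomes $z_{rr}+(\lambda^2+O(r^{-2}))z=0$. Hence (\ref{E:ODE}) has a basis of solutions $h_\alpha,\overline{h_\alpha}$ with
\[
h_\alpha=r^{(1-n)/2}e^{i\lambda r}(1+o(1)),\qquad r\to\infty .
\]
Note that $|x|=r+O(r^{-1})$ and $x/|x|=\omega+O(r^{-2})$. The far field expansion therefore shows that an outgoing solution $U=G_\lambda m$ has the form
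\begin{equation}\label{E:series}
U=\sum_\alpha b_\alpha(m)\,h_\alpha(\sigma)Y_\alpha(\omega),\qquad\sigma\ge\sigma_0 .
\end{equation}

Next consider the entire solution $\int_{\Sn}e^{i\lambda x\cdot\theta}Y_\alpha(\theta)\,d\theta$ of the Helmholtz equation. It is nonzero, and it is real up to a constant factor because $Y_\alpha$ is even or odd. By stationary phase, its $Y_\beta$-coefficient is $o(r^{(1-n)/2})$ when $\beta\ne\alpha$. This coefficient solves equation (\ref{E:ODE}) with index $\beta$, so it is zero. We have thus obtained an entire solution of the form $p_\alpha(\sigma)Y_\alpha(\omega)$ with real $p_\alpha\not\equiv0$.

Assume for the moment that $F=0$ on some interval $(0,\varepsilon)$. Let $q_\alpha$ be the real solution of
\[
\frac4D(Dq')'+(\Lambda_\alpha+4\lambda^2F)q=0
\]
which equals $p_\alpha$ on $(0,\varepsilon)$. Then $\psi_\alpha=q_\alpha Y_\alpha$ is a real $H^2_{loc}$ solution of $\Delta\psi+\lambda^2c^{-2}\psi=0$ in all of $\R^n$. Green's formula in $\Omega$, together with (\ref{E:metric}) and (\ref{E:series}), gives
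\[
\int m\,\psi_\alpha\,dx=b_\alpha(m)\cdot2D\,(h_\alpha q_\alpha'-h_\alpha'q_\alpha)\big|_{\sigma_0}.
\]
The Wronskian on the right is nonzero, since $h_\alpha$ is not a multiple of a real solution. The left hand side is real. So all the numbers $b_\alpha(m)$ with the same $\alpha$ are real multiples of one complex number, and $b_\alpha(m)\overline{b_\alpha(\widetilde m)}$ is real. Consequently
\[
\int_\Gamma\dn\big(G_\lambda m\cdot\overline{G_\lambda\widetilde m}\big)\,dS=2D(\sigma_0)\sum_\alpha b_\alpha(m)\overline{b_\alpha(\widetilde m)}\;(|h_\alpha|^2)'(\sigma_0)
\]
is real, that is, $A_\lambda=0$.

For general $F$, apply this to $V_\varepsilon=V\chi_{\{\sigma>\varepsilon\}}$. As $\varepsilon\to0$, multiplication by $V_\varepsilon$ converges strongly to multiplication by $V$. Since $G^0_\lambda$ is compact in $L^2(\Omega)$, we have $V_\varepsilon G^0_\lambda\to VG^0_\lambda$ in norm. By (\ref{E:LS}) the outgoing solutions converge in $H^2(B)$, and $A_\lambda=0$ holds in the limit.

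\subsection{An identity at low frequencies}

From now on we assume (\ref{E:A=0}). The idea is to construct real sources whose fields we can control. Define real bilinear forms $A^0_\lambda$ and $B^0_\lambda$ by
\[
B^0_\lambda(m,\widetilde m)+iA^0_\lambda(m,\widetilde m)=\int_\Gamma\dn\big(G^0_\lambda m\cdot\overline{G^0_\lambda\widetilde m}\big)\,dS .
\]
Explicitly,
\begin{align*}
A^0_\lambda(m,\widetilde m)&=\int_\Gamma\dn\big(J_\lambda m\,R_\lambda\widetilde m-R_\lambda m\,J_\lambda\widetilde m\big)\,dS,\\
B^0_\lambda(m,\widetilde m)&=\int_\Gamma\dn\big(R_\lambda m\,R_\lambda\widetilde m+J_\lambda m\,J_\lambda\widetilde m\big)\,dS .
\end{align*}
By (\ref{E:low}), their norms on $L^2(\Omega)$ are $O(\log^2\lambda)$ as $\lambda\to0$.

For real $m\in L^2(\Omega)$ and small $\lambda$ put
\[
\mu=(I-\lambda^2VR_\lambda)^{-1}\lambda^2VJ_\lambda m,\qquad U=G^0_\lambda(m+i\mu).
\]
Then $\mu$ is real and $\mu=\lambda^2V\IM U$. Therefore
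\[
-\Delta U-\lambda^2c^{-2}U=m-\lambda^2V\RE U
\]
is a real function in $L^2(\Omega)$. So (\ref{E:A=0}) applies to two fields $U,\widetilde U$ constructed in this way from $m,\widetilde m$. It gives
\begin{equation}\label{E:key}
A^0_\lambda(m,\widetilde m)+A^0_\lambda(\mu,\widetilde\mu)+B^0_\lambda(\mu,\widetilde m)-B^0_\lambda(m,\widetilde\mu)=0 .
\end{equation}

We choose multipoles for $m$ and $\widetilde m$. Place the origin at any point of $\Omega$. Let $\phi$ be a smooth radial function with integral $1$, supported in a ball about the origin contained in $\Omega$. Take real homogeneous harmonic polynomials $P$ and $\widetilde P$ of degrees $l\ge0$ and $\widetilde l>l$, and set
\[
m=P(-\partial)\phi,\qquad\widetilde m=\widetilde P(-\partial)\phi,\qquad Z=\Phi*\widetilde m,\qquad\epsilon=\lambda^{n-2+2l}.
\]
The function $J_\lambda m$ is a positive multiple of $\lambda^{n-2}\widehat\phi(\lambda)(-i\lambda)^l\int_{\Sn}P(\theta)e^{i\lambda x\cdot\theta}d\theta$. By the Funk--Hecke formula,
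\begin{equation}\label{E:J}
J_\lambda m=\epsilon\big(\gamma_lP+O(\lambda^2)\big),\qquad J_\lambda\widetilde m=O(\lambda^2\epsilon)\quad\text{in }H^2(B),
\end{equation}
with a constant $\gamma_l>0$. Hence
\begin{equation}\label{E:mu}
\mu=\lambda^2\epsilon\big(\gamma_lVP+O(\lambda)\big),\qquad\widetilde\mu=O(\lambda^4\epsilon)\quad\text{in }L^2(\Omega).
\end{equation}
Since $\int\widetilde m=0$, we also have $R_\lambda\widetilde m=Z+O(\lambda)$.

We will use the following observation twice. For a bounded function $\eta$ on $\Gamma$, the mean value property gives
\[
\int_\Gamma Z\eta\,dS=\int\widetilde m\,\mathcal S\eta\,dx=\big[\widetilde P(\partial)\,\mathcal S\eta\big](0).
\]
Suppose that this vanishes for all $\widetilde P$ of degree greater than $l$. Then the Taylor series of the harmonic function $\mathcal S\eta$ at the origin has no terms of degree greater than $l$. As $\Omega$ is connected,
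\begin{equation}\label{E:poly}
\mathcal S\eta\ \text{ is a polynomial of degree at most $l$ in }\Omega .
\end{equation}

\subsection{The domain is an ellipsoid}

By (\ref{E:J}), the first term in (\ref{E:key}) equals
\[
\epsilon\Big(\gamma_l\int_\Gamma\dn(PZ)\,dS+o(1)\Big).
\]
By (\ref{E:mu}), the other three terms are $O(\epsilon\lambda^2\log^2\lambda)$. Hence $\int_\Gamma\dn(PZ)\,dS=0$. On the other hand, Green's formula gives
\[
\int_\Gamma(P\dn Z-Z\dn P)\,dS=-\int P\widetilde m\,dx=-\int\phi\,\widetilde P(\partial)P\,dx=0,
\]
because $\widetilde l>l$. Therefore $\int_\Gamma Z\,\dn P\,dS=0$ for every $\widetilde P$ of degree greater than $l$. Thus (\ref{E:poly}) holds for $\eta=\dn P$. By Lemma \ref{L:shape}, $\Omega$ is an ellipsoid.

\subsection{The speed has the form (\ref{E:speed})}

We may now take $\Omega=E_{\sigma_0}$, with the origin at the center. Section \ref{S:suff}, applied with $F=0$, shows that $A^0_\lambda=0$. Identity (\ref{E:key}) reduces to
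\[
B^0_\lambda(\mu,\widetilde m)=B^0_\lambda(m,\widetilde\mu)=O(\epsilon\lambda^4\log^2\lambda).
\]
Put $W=\Phi*(VP)$. This function belongs to $C^1(\R^n)\cap H^2_{loc}(\R^n)$. By (\ref{E:low}) and (\ref{E:mu}),
\[
B^0_\lambda(\mu,\widetilde m)=\lambda^2\epsilon\Big(\gamma_l\int_\Gamma\dn(WZ)\,dS+o(1)\Big).
\]
The constant $\tau(\lambda)$ does not contribute, because $\int_\Gamma\dn Z\,dS=-\int\widetilde m=0$. Hence $\int_\Gamma\dn(WZ)\,dS=0$.

Both $W$ and $Z$ are harmonic outside $\Omega$, and $Z=O(|x|^{1-n})$. Green's formula in the exterior gives $\int_\Gamma W\dn Z\,dS=\int_\Gamma Z\dn W\,dS$, so each of these integrals is zero. By (\ref{E:poly}),
\begin{equation}\label{E:SW}
\mathcal S(\dn W)\big|_{\overline\Omega}\in\mathcal E_0\oplus\dots\oplus\mathcal E_l .
\end{equation}

Fix $k>l$ and put $W_k=\Pi_kW$ for $\sigma\ge\sigma_0$. We claim that $W_k=0$. By (\ref{E:Laplace}), $W_k$ is harmonic. At infinity $W=\mathrm{const}\cdot\Phi+O(|x|^{1-n})$ and $|x|^2=\sigma+O(1)$. Since $k\ge1$, this gives $W_k=O(|x|^{1-n})$.

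Let $Q\in\mathcal E_k$ have the same trace on $\Gamma$ as $W_k$, and put $\eta=\dn Q-\dn W_k$. By Lemma \ref{L:Ek} and (\ref{E:metric}), $\eta\,dS=Y\,d\omega$ with $Y\in\mathcal Y_k$. In particular $\int_\Gamma\eta\,dS=0$. By Liouville's theorem, $\mathcal S\eta$ equals $Q$ in $\Omega$ and $W_k$ outside. Using (\ref{E:SW}), and then the orthogonality of spherical harmonics, we obtain
\[
0=\int_\Gamma\eta\,\mathcal S(\dn W)\,dS=\int_\Gamma W_k\,\dn W\,dS=\int_\Gamma W_k\,\dn W_k\,dS=-\int_{\R^n\setminus\Omega}|\nabla W_k|^2dx .
\]
This proves the claim.

Finally, for any $\widetilde Q\in\mathcal E_k$, Green's formula and Lemma \ref{L:Ek} give
\[
\int_\Omega VP\widetilde Q\,dx=2D(\sigma_0)\int_{\Sn}\big(W\partial_\sigma\widetilde Q-\widetilde Q\,\partial_\sigma W\big)\big|_{\sigma=\sigma_0}\,d\omega=0 .
\]
This holds for every homogeneous harmonic $P$ of degree less than $k$. So $V$ satisfies (\ref{E:moments}), and Lemma \ref{L:moments} yields (\ref{E:speed}). Theorem \ref{T:Main} is proved.

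\section{Proof of Theorem \ref{T:delta}}\label{S:delta}

Sufficiency of (iii) was noted in (\ref{E:limit}). Conversely, by (\ref{E:error}), exactness for the instantaneous pulse means that
\begin{equation}\label{E:delta}
\lim_{k\to\infty}\int_0^\infty\lambda\widehat\zeta_k(\lambda)A_\lambda(c^{-2}f,\varphi)\,d\lambda=0\qquad\text{for all }f,\varphi\in C_0^\infty(\Omega).
\end{equation}
By Lemma \ref{L:error} and Theorem \ref{T:Main}, it is enough to deduce (\ref{E:A=0}) from (\ref{E:delta}).

\subsection{The case of constant speed}

Let $f$ and $\varphi$ be supported in a ball of radius $\delta$ whose distance from $\Gamma$ exceeds $3\delta$. Put $\Theta(\lambda)=\lambda A_\lambda(f,\varphi)$. This function is an integral of products of $H^{(1)}$ at $\lambda|x-y|$ and $H^{(2)}$ at $\lambda|z-y|$, and of their derivatives. Here $y\in\Gamma$, and $x,z$ lie in the small ball, so the two distances differ by at most $2\delta$.

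Hence $\Theta$ is holomorphic for $\RE\lambda>0$, continuous for $\RE\lambda\ge0$, and
\[
|\Theta(\lambda)|\le C_N(1+|\lambda|)^{-N}e^{2\delta|\IM\lambda|}\qquad\text{for every }N .
\]
The rapid decay comes from replacing $f$ by $\lambda^{-2N}(-\Delta)^Nf$, which does not change the field near $\Gamma$.

By (\ref{E:shift}) and (\ref{E:delta}), the function
\[
I(t)=\int_0^\infty\Theta(\lambda)\cos\lambda t\,d\lambda
\]
vanishes for $0\le t<3\delta$. For $t>2\delta$ we can turn the contour in $\int_0^\infty\Theta(\lambda)e^{\pm i\lambda t}d\lambda$ onto the half-axis $\pm i(0,\infty)$. This shows that $I$ is real-analytic for $t>2\delta$. Thus $I\equiv0$, and $\Theta\equiv0$.

The kernel of the form $A_\lambda$ is real-analytic on the connected set $\Omega\times\Omega$, and we have shown that it vanishes on an open subset. So (\ref{E:A=0}) holds.

\subsection{The case of a ball}

We may assume that $\Omega$ is the unit ball and $c=1$ for $|x|>r_0$, where $r_0<1$. We will find test functions for which the integrand in (\ref{E:delta}) does not change sign.

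In this section $Y_\alpha$ is a real orthonormal basis of spherical harmonics, of degrees $l_\alpha$, and
\[
h_\alpha(r)=r^{1-n/2}H^{(1)}_{l_\alpha+n/2-1}(\lambda r),\qquad\rho_\alpha=\frac{d}{dr}|h_\alpha|^2\Big|_{r=1}.
\]
The Wronskian relation reads $\IM(\overline{h_\alpha}h_\alpha')=\frac2\pi r^{1-n}$. Nicholson's formula \cite[\S13.73]{Wat} states that
\[
|H^{(1)}_s(x)|^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2st)\,dt .
\]
The function $r^{2-n}K_0(2\lambda r\sinh t)$ has negative derivative in $r$. Hence, for every $\lambda>0$,
\begin{equation}\label{E:monotone}
\rho_\alpha>\rho_\beta\quad\text{whenever }l_\alpha<l_\beta .
\end{equation}

Let $\psi_\beta$ be the scattering solution of $\Delta\psi+\lambda^2c^{-2}\psi=0$ for which
\[
\psi_\beta=\overline{h_\beta}\,Y_\beta+\sum_\alpha S_{\alpha\beta}(\lambda)\,h_\alpha Y_\alpha,\qquad r>r_0 .
\]
By Green's formula, the scattering matrix $S$ is symmetric and unitary. Again by Green's formula, $G_\lambda m=\sum_\beta b_\beta(m)h_\beta Y_\beta$ for $r\ge1$, where $b_\beta(m)=\frac{i\pi}4\int m\,\psi_\beta$. Thus
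\begin{equation}\label{E:Aball}
A_\lambda(m,\widetilde m)=\frac{\pi^2}{16}\IM\sum_\beta\rho_\beta\int m\,\psi_\beta\,dx\ \overline{\int\widetilde m\,\psi_\beta\,dx}.
\end{equation}

Fix $\alpha$ and $r_1\in(r_0,1)$. Consider the two distributions
\[
v\mapsto\int_{\Sn}v(r_1\omega)Y_\alpha(\omega)\,d\omega,\qquad v\mapsto\int_{\Sn}\partial_rv(r_1\omega)Y_\alpha(\omega)\,d\omega .
\]
Let $f$ and $\varphi$ be their convolutions with a nonzero real radial function $\phi\in C_0^\infty(\R^n)$. We take the support of $\phi$ so small that $f$ and $\varphi$ are supported in the shell $r_0<|x|<1$. The mean value property for the Helmholtz equation gives
\[
\int f\psi_\beta\,dx=\widehat\phi(\lambda)\big(\overline{h_\alpha(r_1)}\,\delta_{\alpha\beta}+h_\alpha(r_1)S_{\alpha\beta}\big).
\]
The same formula with $h'_\alpha$ in place of $h_\alpha$ holds for $\varphi$.

Substitute these expressions into (\ref{E:Aball}). The two terms linear in $S_{\alpha\alpha}$ are complex conjugates of each other, so they drop out. Using $\sum_\beta|S_{\alpha\beta}|^2=1$, we get
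\begin{equation}\label{E:positive}
A_\lambda(f,\varphi)=\frac\pi8\,r_1^{1-n}\,\widehat\phi(\lambda)^2\sum_\beta(\rho_\alpha-\rho_\beta)\,|S_{\alpha\beta}(\lambda)|^2 .
\end{equation}

We prove by induction on $l_\alpha$ that $S_{\alpha\beta}(\lambda)=0$ for all $\lambda$ whenever $l_\beta\ne l_\alpha$. If $l_\beta<l_\alpha$, this follows from the induction hypothesis and the symmetry of $S$; for $l_\alpha=0$ there are no such $\beta$. By (\ref{E:monotone}), all remaining terms in (\ref{E:positive}) are nonnegative.

Since $c^{-2}f=f$, relation (\ref{E:delta}) and Fatou's lemma show that (\ref{E:positive}) vanishes for almost all $\lambda$. The real entire function $\widehat\phi$ has isolated zeros, and $S_{\alpha\beta}$ is continuous in $\lambda$. Hence $S_{\alpha\beta}\equiv0$ for $l_\beta>l_\alpha$, which completes the induction.

So $S$ is block diagonal with respect to the degree. The function $\overline{\psi_\beta}-\sum_\gamma\overline{S_{\gamma\beta}}\,\psi_\gamma$ is an outgoing solution of the homogeneous equation, so it is zero. For each $l$, the Hermitian kernel
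\[
\sum_{l_\beta=l}\psi_\beta(x)\overline{\psi_\beta(z)}=\sum_{l_\beta=l_\gamma=l}\overline{S_{\gamma\beta}}\,\psi_\beta(x)\psi_\gamma(z)
\]
is therefore symmetric in $x$ and $z$, and hence real. Since $\rho_\beta$ depends only on $l_\beta$, formula (\ref{E:Aball}) gives $A_\lambda=0$. Theorem \ref{T:delta} is proved.

\section{Concluding remarks}\label{S:remarks}

We end with some consequences and limitations of the results.

\begin{itemize}
\item Piecewise constant speeds are a common model of tissue. Suppose that $c$ takes finitely many values and differs from $1$ on a set of positive measure. If the ellipsoid is not a ball, the level sets of $w_\sigma$ on $\Sn$ have measure zero, and (\ref{E:speed}) cannot hold. Thus, among such media, the formula is exact for a pulse precisely in the radially layered balls. These include the spherical shell model of the skull with constant density.

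\item One can also backproject the Neumann data, as in \cite{DH}, by the formula $2\int_\Gamma\int_\R G\,\dn u\,dt\,dS$. The computation in Lemma \ref{L:error} shows that its error is the negative of (\ref{E:error}). Both theorems therefore hold for this formula as well.

\item The operator (\ref{E:UBP}) needs no iterations and no boundary conditions on $\Gamma$, but it does use the Green's function of the medium. For the speeds (\ref{E:speed}) this function is in general not elementary. In practice $\mathcal Ng$ is obtained from one solution of the wave equation in the whole space.

\item For a variable speed we have proved that exactness for the instantaneous pulse implies (iii) only in case (b) of Theorem \ref{T:delta}. The proof relies on the ordering (\ref{E:monotone}), in which the angular modes do not depend on the frequency. We do not know whether the implication holds for all domains. It would also be interesting to extend Theorem \ref{T:Main} to media that are inhomogeneous outside $\Omega$ or have variable density.
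\end{itemize}

\end{document}
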